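\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\val}{\operatorname{val}}

\title{Incremental Polynomial-Time Enumeration of Minimal Deletion Sets for All Minor-Closed Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG$ be a minor-closed class of graphs. Being a set of vertices (or edges) whose deletion leaves a graph in $\cG$ is a monotone property, and its minimal sets correspond to the maximal induced subgraphs (or maximal subgraphs) in $\cG$. The minimal vertex deletion sets are known to be enumerable in incremental polynomial time when $\cG$ has bounded treewidth. To our knowledge, no output-polynomial algorithm was known for any other proper minor-closed class, including the planar graphs. We give a deterministic incremental polynomial-time algorithm for \emph{every} minor-closed class, for both vertex and edge deletion. In particular, the maximal planar subgraphs and the maximal induced planar subgraphs of an arbitrary graph can be enumerated in incremental polynomial time. The result holds more generally for every class defined by finitely many forbidden topological minors and, for edge deletion, for every immersion-closed class. The algorithm uses the solutions found so far to create small separators in the input graph. Its analysis rests on a structural theorem: the vertices used by every solution of a feasible $h$-disjoint paths instance have a balanced separator whose size depends only on $h$.
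\end{abstract}

\section{Introduction}

Let $\Pi$ be a property of subsets of a finite set $U$ that is \emph{monotone}, that is, preserved under taking supersets. A basic question in enumeration is for which $\Pi$ the minimal sets satisfying $\Pi$ can be listed in time polynomial in the size of the input and the output. A polynomial-time test for $\Pi$ is not enough unless $\mathrm P=\mathrm{NP}$~\cite{LLR}. Under the Exponential Time Hypothesis, the answer is negative even for the hitting sets of an explicitly given hypergraph~\cite{KKW26}. Positive results therefore have to use the structure of $\Pi$.

Deletion properties of graphs are among the most studied examples. For a fixed class $\cG$, a set of vertices or edges of the input graph is a \emph{deletion set} if its removal leaves a graph in $\cG$. Minimal vertex deletion sets can be listed with polynomial delay when $\cG$ is the class of edgeless graphs~\cite{TIAS}, forests~\cite{SS}, bipartite or chordal graphs~\cite{CU}, or interval graphs~\cite{Cao}. They can be listed in incremental polynomial time when $\cG$ has finitely many forbidden induced subgraphs~\cite{EG}.

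The main general tool is due to Cohen, Kimelfeld, and Sagiv~\cite{CKS}. They showed that, for incremental polynomial time, it suffices to solve the \emph{input-restricted problem}, in which deleting a single vertex puts the input in $\cG$. Cao~\cite{Cao} showed that one may even assume that there are $t$ such vertices, for any constant $t$. Kobayashi, Kurita, and Wasa~\cite{KKW} extended the input-restricted problem to approximate enumeration under weight constraints. They observed that if $\cG$ has bounded treewidth, then so does the restricted instance, and Courcelle's theorem applies to it. This gives an incremental polynomial-time algorithm for every minor-closed class that excludes a planar graph.

That argument stops at the planar graphs, since a minor-closed class has bounded treewidth exactly when it excludes one of them~\cite{GM5}. For planarity, the restricted instance is an arbitrary apex graph, and it can have both large treewidth and exponentially many solutions. Finding one maximal planar subgraph is a classical problem (see~\cite{Liebers}), and the family of all planar subgraphs can be stored in a decision diagram~\cite{NKHM}. However, we are not aware of an output-polynomial algorithm for listing the maximal ones. Our goal is to remove the treewidth assumption altogether.

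\subsection{Summary of our results}

We prove that, \emph{for every minor-closed class $\cG$, the minimal vertex deletion sets and the minimal edge deletion sets of an arbitrary graph can be enumerated in incremental polynomial time}. This follows from Theorem~\ref{thm:main}, which treats any finite family of forbidden topological minors. There, the input may also prescribe which vertices can be deleted and which can be branch vertices. Table~\ref{tab} lists some consequences.

\begin{table}[ht]
\centering\small
\caption{Enumeration of minimal deletion sets. DelP means polynomial delay and IncP means incremental polynomial time. A dash means that we know of no earlier output-polynomial algorithm covering the row.}
\label{tab}
\medskip
\begin{tabular}{l|l|l|l}\hline
Class $\cG$ & Deleted & Known & Our results\\\hline
Forests & vertices & DelP~\cite{SS} & IncP (Cor.~\ref{cor:minor})\\
Minor-closed, bounded treewidth & vertices & IncP~\cite{KKW} & IncP (Cor.~\ref{cor:minor})\\\hline
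Planar & vertices or edges & -- & IncP (Cor.~\ref{cor:minor})\\
Bounded genus, linkless, knotless & vertices or edges & -- & IncP (Cor.~\ref{cor:minor})\\
Any minor-closed class & vertices or edges & -- & IncP (Cor.~\ref{cor:minor})\\
Finitely many forbidden topological minors & vertices or edges & -- & IncP (Cor.~\ref{cor:minor})\\
Any immersion-closed class & edges & -- & IncP (Cor.~\ref{cor:imm})\\\hline
\end{tabular}
\end{table}

The proof has two parts. The first is a general framework for monotone properties on graphs (Theorem~\ref{thm:framework}), which assumes no width bound on the input or on the solutions. The second is a separator theorem for disjoint paths (Theorem~\ref{thm:sep}), which shows that forbidden topological minors fit the framework.

Our results concern the enumeration of all minimal sets. Unlike~\cite{KKW}, we do not impose a weight constraint. The degree of the polynomial depends on $\cG$ and is very large.

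\subsection{Technical overview of our framework}

Let $\cO$ be the family of minimal deletion sets found so far. To obtain a new one, it is enough to find a set $Z$ that meets every member of $\cO$ and induces a graph in $\cG$. If $Z$ is minimal, then every $z\in Z$ has a solution $X_z\in\cO$ with $X_z\cap Z=\{z\}$. We can afford to guess a constant number of these pairs $(z,X_z)$ and to delete the sets $X_z\setminus\{z\}$, which does not harm $Z$. If the remaining graph is in $\cG$, we are done. Otherwise, every forbidden subgraph in it passes through all the guessed vertices $z$. This kind of guess is familiar from hypergraph transversals~\cite{BGH}, and the remaining graph is a restricted instance in the sense of Cao~\cite{Cao}.

We show that the guessed vertices then have a balanced separator of constant size in the remaining graph. Thus known solutions create small separators, even if the input graph has none. The difficulty is that these separators live in different subgraphs. Splitting $Z$ recursively adds guesses at every level, and a logarithmic number of levels would cost quasi-polynomial time. We prove by a counting argument that old guesses can be forgotten as fast as new ones are made. Hence $Z$ has a recursive decomposition in which each piece is cut out by a constant number of guesses.

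We assemble $Z$ from its pieces by dynamic programming. The requirement that $Z$ meet every member of $\cO$ is not local, but we show that only a constant amount of information about it has to cross a separator. If this fails, then gluing two known solutions along the separator already yields a new one. Dynamic programming over a polynomial family of separations goes back to Bouchitt\'e and Todinca~\cite{BT}. To keep overlapping partial solutions consistent, we use lexicographic tie-breaking as in the container method of Abrishami et al.~\cite{ACPRT}.

\section{Preliminaries}

Graphs are finite, undirected, and simple. For a graph $G=(V,E)$ and $D\subseteq V$, we write $G[D]$ for the induced subgraph and $G-D$ for $G[V\setminus D]$. We identify a component or a path with its vertex set when this causes no confusion. A \emph{balanced separator} of $T\subseteq V$ is a set $S\subseteq V$ such that every component of $G-S$ contains at most $|T|/2$ vertices of $T$. We use three standard facts about the treewidth $\tw(G)$; see~\cite{Diestel}. The third follows from the grid theorem~\cite{GM5}.

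\begin{itemize}
\item[(T1)] For any nonnegative vertex weights, one can delete at most $\tw(G)+1$ vertices so that every remaining component has at most half of the total weight.
\item[(T2)] For any family of pairwise intersecting connected vertex sets, some set of at most $\tw(G)+1$ vertices meets all of them.
\item[(T3)] For every $d$ there is $t$ such that every graph of treewidth at least $t$ has a subgraph of maximum degree at most three and treewidth at least $d$.
\end{itemize}

A \emph{deletion instance} consists of a graph $G=(V,E)$ on $n$ vertices, a set $U\subseteq V$ of deletable vertices, and a family of subsets of $V$ that is closed under taking subsets. The members of this family are called \emph{free}. The family is given implicitly, by a description of size polynomial in $n$. We put $V_0=V\setminus U$. A set $Y\subseteq U$ is a \emph{$\Pi$-set} if $V\setminus Y$ is free. This property is monotone. For a $\Pi$-set $Y$, we denote by $\mu(Y)$ a minimal $\Pi$-set obtained from $Y$ by removing elements greedily.

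\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Minimal Deletion Sets Enumeration Problem}\\
\textbf{Input:} A deletion instance.\\
\textbf{Output:} All minimal $\Pi$-sets, without repetition.
\end{minipage}}
\end{center}

The problem is solved in \emph{incremental polynomial time}~\cite{JYP} if, given any family $\cO$ of minimal $\Pi$-sets, one can find a minimal $\Pi$-set outside $\cO$, or decide that there is none, in time $(n+|\cO|)^{O(1)}$.

\section{A general framework for incremental enumeration}\label{sec:framework}

Let $D\subseteq V$ be a set that is not free. A vertex $v\in D$ is \emph{critical in $D$} if $D\setminus\{v\}$ is free. Throughout this section we consider a class of deletion instances that satisfies the following conditions for some integer constants $h,b\ge1$.

\begin{itemize}
\item[(C1)] Whether a given set is free can be decided in polynomial time.
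\item[(C2)] For every $s$ there is a constant $\kappa_s$ with the following property. Let $A,S,B\subseteq V$ be disjoint, with $|S|\le s$ and no edge between $A$ and $B$. Then there is a map $\tau$ on the subsets of $A$ that takes at most $\kappa_s$ values and such that, whenever $\tau(D)=\tau(D')$ and $J\subseteq S\cup B$, the set $D\cup J$ is free if and only if $D'\cup J$ is free. For fixed $s$, the value $\tau(D)$ can be computed from $A,S,B,D$ in polynomial time.
\item[(C3)] If $D$ is not free and $T$ is a set of vertices critical in $D$, then
\begin{itemize}
\item[(a)] for every $S\subseteq D$, at most $h+|S|$ components of $G[D]-S$ meet $T$, and
\item[(b)] $T$ has a balanced separator of size at most $b$ in $G[D]$.
\end{itemize}
\end{itemize}

Condition (C2) is the usual finite-state condition behind dynamic programming on separators. Condition (C3) replaces bounded treewidth. We fix the constants
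\[
r=14b,\qquad a=r+h,\qquad p=4a^2,\qquad q=(h+2b)^{r+1}.
\]

Let $\cO$ be a family of minimal $\Pi$-sets. A \emph{witness} is a set $Z\subseteq U$ such that $Z\cup V_0$ is free and $Z$ meets every member of $\cO$.

\begin{observation}\label{obs:witness}
There is a minimal $\Pi$-set outside $\cO$ if and only if there is a witness. For every witness $Z$, the set $\mu(U\setminus Z)$ is such a minimal $\Pi$-set.
\end{observation}
\begin{proof}
A minimal $\Pi$-set $Y\notin\cO$ contains no member of $\cO$, so $U\setminus Y$ is a witness. Conversely, if $Z$ is a witness, then $U\setminus Z$ is a $\Pi$-set that contains no member of $\cO$.
\end{proof}

\subsection{Frames and easy witnesses}

Let $\cK_j$ be the family of all unions of at most $j$ sets of the form $X\setminus\{x\}$, where $x\in X\in\cO$. It includes the empty set. A \emph{cell} is a triple $(K,S,C)$ where $K\in\cK_a$, the set $S\subseteq V\setminus K$ has size at most $b$, and $C$ is a component of $G-(K\cup S)$. Every list of at most $2a$ cells $(K_i,S_i,C_i)$ defines a \emph{frame} $(A,S,B,K)$ by
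\[
A=\bigcap_i C_i,\qquad K=\bigcup_iK_i,\qquad S=\Bigl(\bigcup_iS_i\Bigr)\setminus K,\qquad B=V\setminus(A\cup S\cup K).
\]
The empty list gives $A=V$. These four sets partition $V$, and we have $K\subseteq U$ and $|S|\le 2ab$. A neighbor of $A$ outside $A$ lies outside some $C_i$, and hence in $K_i\cup S_i$. So there is no edge between $A$ and $B$.

We have $|\cK_j|\le(n|\cO|+1)^j$, and there are at most $|\cK_a|(n+1)^{b+1}$ cells. Hence all frames can be listed in time $(n+|\cO|)^{O(1)}$. The same holds for the following \emph{easy candidates}.
\begin{itemize}
\item \emph{Type I:} the sets $U\setminus K$ with $K\in\cK_p$.
\item \emph{Type II:} the sets $U\cap\bigl((A\setminus X)\cup((S\cup B)\setminus X')\bigr)$, where $(A,S,B,K)$ is a frame and $X,X'\in\cO$.
\end{itemize}

Our algorithm first tests all easy candidates. In Lemmas~\ref{lem:critical}--\ref{lem:exchange} we assume that \emph{a witness exists, but no easy candidate is a witness}.

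Number the elements of $U$ as $u_1,u_2,\dots$, and let $\val(W)=\sum_{u_i\in W}2^i$ for $W\subseteq U$. Distinct sets have distinct values. Let $Z$ be the witness of smallest value. For $z\in Z$, the set $Z\setminus\{z\}$ is not a witness, although its union with $V_0$ is free. We can therefore fix $X_z\in\cO$ with $X_z\cap Z=\{z\}$. For $P\subseteq Z$, let
\[
K_P=\bigcup_{z\in P}(X_z\setminus\{z\}).
\]
Then $K_P\in\cK_{|P|}$ and $K_P\cap Z=\emptyset$.

\begin{lemma}\label{lem:critical}
If $P\subseteq Z$ and $|P|\le p$, then $V\setminus K_P$ is not free, and every vertex of $P$ is critical in it.
\end{lemma}
\begin{proof}
The type-I candidate $U\setminus K_P$ contains $Z$, so it meets every member of $\cO$. As it is not a witness, $V\setminus K_P$ is not free. For $z\in P$, the set $(V\setminus K_P)\setminus\{z\}$ is contained in the free set $V\setminus X_z$.
\end{proof}

\subsection{Decomposing a witness}

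A \emph{cut} is a pair $(P,S)$ with $P\subseteq Z$, $|P|\le a$, $S\subseteq V\setminus K_P$, and $|S|\le b$. Its \emph{sides} are the components of $G-(K_P\cup S)$. A cut \emph{separates} two distinct vertices of $Z$ if none of its sides contains both. To \emph{split} $W\subseteq Z$ by the cut is to partition $W$ into the singletons of $W\cap S$ and the nonempty sets $W\cap C$, where $C$ is a side.

A \emph{piece} is a set $Z\cap C_1\cap\dots\cap C_j$, where $0\le j\le 2a$ and each $C_i$ is a side of some cut. In particular, $Z$ is a piece. Every piece equals $Z\cap A$ for a frame $(A,S,B,K)$ with $K\cap Z=\emptyset$.

The next lemma says that the number of parts created by several cuts grows only linearly with the number of cuts.

\begin{lemma}\label{lem:count}
Consider $j\le 3a$ cuts, and let $T\subseteq Z$ with $|T|\le a^2$. If every two vertices of $T$ are separated by one of these cuts, then $|T|\le h+2bj$. In particular, a single cut splits any subset of $Z$ into at most $h+2b$ parts.
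\end{lemma}
\begin{proof}
Let the cuts be $(P_i,S_i)$. Put $P=T\cup\bigcup_iP_i$, $D=V\setminus K_P$, and $S=D\cap\bigcup_iS_i$. Since $|P|\le a^2+3a^2=p$, Lemma~\ref{lem:critical} shows that $D$ is not free and that all vertices of $T$ are critical in $D$. A component of $G[D]-S$ avoids every $K_{P_i}\cup S_i$, so it lies in a side of each of the cuts. It thus contains at most one vertex of $T$. By (C3a), $|T\setminus S|\le h+|S|$, and so $|T|\le h+2|S|\le h+2bj$.

If a single cut produced $h+2b+1\le a^2$ parts, then one vertex from each of them would contradict the case $j=1$.
\end{proof}

The following lemma is the core of the framework. It allows us to split a piece without increasing the bound on the length of its description.

\begin{lemma}\label{lem:decompose}
Every piece $W$ with $|W|\ge2$ is the union of at most $q$ proper subsets, each of which is a piece or a singleton.
\end{lemma}
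\begin{proof}
Choose $z\in W$ and split $W$ by the cut $(\emptyset,\{z\})$. All parts are proper subsets of $W$. Each part other than $\{z\}$ is the intersection of $Z$ with at most $2a+1$ sides, which we call its \emph{old} sides. We refine each of these parts as follows.

A \emph{state} consists of a list of old sides and a sequence $C'_1,\dots,C'_i$ of \emph{new} sides. It represents the intersection $W'$ of $Z$ with all these sides. Initially $i=0$. A state is processed in three steps.
\begin{enumerate}
\item Discard old sides one at a time, as long as this is possible without changing $W'$. New sides are never discarded. If at most $a$ old sides remain, declare $W'$ final and stop.
\item Choose $a$ of the remaining old sides. For each chosen side $C$ there is a vertex $z_C\in Z\setminus C$ that lies in all other remaining old sides and in $C'_1,\dots,C'_i$, because $C$ cannot be discarded. These $a$ vertices are distinct; let $P$ be their set. By Lemma~\ref{lem:critical} and (C3b), there is a cut $(P,S)$ each of whose sides contains at most $a/2$ vertices of $P$.
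\item Split $W'$ by $(P,S)$. Declare the singletons of $W'\cap S$ final. For each side of $(P,S)$ that meets $W'$, process the state obtained by appending this side as $C'_{i+1}$.
\end{enumerate}

We claim that no state has $r$ new sides. Suppose that we reach a state with new sides $C'_1,\dots,C'_r$. Let $P_i$ be the set chosen in Step~2 when $C'_i$ was created, and let $T_i=P_i\setminus C'_i$. Then $a/2\le|T_i|\le a$.

Consider two distinct vertices $z_C,z_{\hat C}\in T_i$. The old side $C$ contains the second and not the first, so the cut that defines $C$ separates them. For $i<i'$, we have $T_{i'}\subseteq C'_i$ and $T_i\cap C'_i=\emptyset$. Thus $T_i$ and $T_{i'}$ are disjoint, and the cut that defines $C'_i$ separates every vertex of $T_i$ from every vertex of $T_{i'}$.

Consequently $T=T_1\cup\dots\cup T_r$ satisfies $ra/2\le|T|\le a^2$, and its vertices are pairwise separated by a collection of at most $2a+1+r\le3a$ cuts. Lemma~\ref{lem:count} gives
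\[
7ab=ra/2\le|T|\le h+6ab.
\]
This contradicts $a>h$ and proves the claim.

Every set declared final in Step~1 is therefore defined by at most $a$ old sides and fewer than $r\le a$ new sides, so it is a piece. The final sets partition $W$. Each is reached after at most $r+1$ splits, including the initial one, and each split has at most $h+2b$ parts by Lemma~\ref{lem:count}. Hence there are at most $q$ final sets.
\end{proof}

\subsection{Assembling a witness}

Let $\Phi=(A,S,B,K)$ be a frame, and let $\tau$ be the map given by (C2) for $A,S,B$ and $s=2ab$. The \emph{signature} of $W\subseteq A\cap U$ is
\[
\sigma_\Phi(W)=\Bigl(\tau\bigl(W\cup(A\cap V_0)\bigr),\ \bigl\{\tau(A\setminus X): X\in\cO,\ X\cap W=\emptyset\bigr\}\Bigr).
\]
It can be computed in time $(n+|\cO|)^{O(1)}$. For each frame it takes at most $\kappa_s2^{\kappa_s}$ values, which is a constant.

\begin{lemma}\label{lem:exchange}
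Let $\Phi=(A,S,B,K)$ be a frame with $K\cap Z=\emptyset$, and let $W=Z\cap A$. Then $W$ has the smallest value among all subsets of $A\cap U$ with signature $\sigma_\Phi(W)$.
\end{lemma}
\begin{proof}
Let $W'\subseteq A\cap U$ have the same signature as $W$, and put $Z'=(Z\setminus A)\cup W'$. It suffices to prove that $Z'$ is a witness, since then $\val(W')-\val(W)=\val(Z')-\val(Z)\ge0$.

The set $J=(Z\cup V_0)\setminus A$ is contained in $S\cup B$, because $K$ is disjoint from both $Z$ and $V_0$. The first entries of the two signatures agree and $Z\cup V_0$ is free. Hence $Z'\cup V_0$ is free by (C2).

Suppose that some $X'\in\cO$ is disjoint from $Z'$. The second entries of the signatures agree, so there is $X\in\cO$ with $X\cap W=\emptyset$ and $\tau(A\setminus X)=\tau(A\setminus X')$. Let $J'=(S\cup B)\setminus X'$. The set $(A\setminus X')\cup J'$ is free, being a subset of $V\setminus X'$. By (C2), the set
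\[
M=(A\setminus X)\cup J'
\]
is free too. It contains $V_0$, since $X,X',K\subseteq U$. It also contains $Z$, since $W\subseteq A\setminus X$ and $Z\setminus A\subseteq J'$. So the type-II candidate $M\cap U$ is a witness, contrary to our assumption. Hence $Z'$ meets every member of $\cO$.
\end{proof}

Algorithm~\ref{alg} keeps one set for each frame and each signature. It does not need to know $Z$ or the sets $X_z$.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A deletion instance and a family $\cO$ of minimal $\Pi$-sets}
\lIf{some easy candidate $Z$ is a witness}{\Return $\mu(U\setminus Z)$}
$\cW_1\gets\{W\subseteq U:|W|\le1\}$\;
\For{$i=1,\dots,n-1$}{
 $\cW_{i+1}\gets\cW_1$\;
 $\mathcal U\gets$ the family of all unions of at most $q$ members of $\cW_i$\;
 \ForEach{frame $\Phi=(A,S,B,K)$}{
  Group the sets $W\in\mathcal U$ with $W\subseteq A$ by their signature $\sigma_\Phi(W)$\;
  Add the set of smallest value in each group to $\cW_{i+1}$\;
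 }
}
\lIf{some $Z\in\cW_n$ is a witness}{\Return $\mu(U\setminus Z)$}
\Return ``$\cO$ is complete''\;
\caption{Finding another minimal $\Pi$-set.}
\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:framework}
For every class of deletion instances satisfying {\rm(C1)--(C3)}, the minimal $\Pi$-sets can be enumerated in incremental polynomial time.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:witness}, any set returned by Algorithm~\ref{alg} is a minimal $\Pi$-set outside $\cO$. For correctness it remains to show that a set is returned whenever a witness exists. We may assume that no easy candidate is a witness, so the preceding lemmas apply to the witness $Z$ of smallest value.

We show by induction on $i$ that $\cW_i$ contains every piece of size at most $i$. Sets of size at most one belong to every $\cW_i$. Let $W$ be a piece with $2\le|W|\le i+1$. By Lemma~\ref{lem:decompose} and the induction hypothesis, $W$ belongs to $\mathcal U$ in iteration $i$. Choose a frame $(A,S,B,K)$ with $W=Z\cap A$ and $K\cap Z=\emptyset$. By Lemma~\ref{lem:exchange}, $W$ has the smallest value in its group for this frame, so $W\in\cW_{i+1}$. Since $Z$ is a piece, $Z\in\cW_n$.

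Besides the members of $\cW_1$, each $\cW_i$ contains a constant number of sets per frame. Its size is thus bounded by a polynomial in $n+|\cO|$ that does not depend on $i$. As $q$ is constant, the same holds for $\mathcal U$. By (C1) and (C2), the whole algorithm runs in time $(n+|\cO|)^{O(1)}$.
\end{proof}

Small separators alone would not give this theorem, as the following variant of the reduction in~\cite{LLR} shows.

\begin{proposition}
Unless $\mathrm P=\mathrm{NP}$, some class of deletion instances satisfying {\rm(C1)} and {\rm(C3)} has no output-polynomial enumeration algorithm.
\end{proposition}
\begin{proof}
Take a 3-CNF formula with variables $x_1,\dots,x_t$. Let $U$ be the set of literals. Let $G$ have vertex set $U\cup\{v_0,\dots,v_t\}$, with $x_i$ and $\bar x_i$ adjacent to $v_{i-1}$ and $v_i$. Declare $D$ not free when $G[D]$ has a $v_0$--$v_t$ path and $D$ contains all literals of some clause. Clearly (C1) holds. The critical vertices are covered by one path and three further vertices, so (C3a) holds with $h=4$. Since $\tw(G)\le2$, (C3b) holds with $b=3$.

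A set of literals is a $\Pi$-set exactly when it contains a pair $\{x_i,\bar x_i\}$ or meets every clause. So the formula is unsatisfiable if and only if the minimal $\Pi$-sets are exactly these $t$ pairs. An output-polynomial algorithm, stopped after the time allowed for $t$ outputs, would decide this.
\end{proof}

\section{Applications of our framework}

\subsection{Vertices used by every linkage}

A \emph{linkage} in $G$ is a subgraph whose components are paths; a path may have only one vertex. Two linkages are \emph{equivalent} if their paths join the same pairs of ends. We use the Unique Linkage Theorem of Robertson and Seymour in its irrelevant-vertex form.

\begin{theorem}[\cite{GM21,GM22,KW}]\label{thm:ul}
For every $h$ there is an integer $\lambda\ge1$ such that the following holds. If $L$ is a linkage with at most $h$ paths in a graph $G$ with $\tw(G)\ge\lambda$, then some linkage equivalent to $L$ misses a vertex of $G$.
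\end{theorem}

Fix $h$ and the corresponding $\lambda$. We apply the theorem after contractions, in the following form.

\begin{observation}\label{obs:cluster}
Let $L$ be a linkage with at most $h$ paths in $G$. Partition $V(G)$ into connected sets, called \emph{clusters}, each of which meets $L$ in a nonempty subpath of $L$. If contracting every cluster gives a graph of treewidth at least $\lambda$, then some linkage equivalent to $L$ avoids an entire cluster.
\end{observation}
\begin{proof}
The image of $L$ is a linkage in the contracted graph. Reroute it by Theorem~\ref{thm:ul}. For each new path, the union of its clusters is connected and contains both ends of the corresponding path of $L$. These unions are disjoint, and they all avoid the cluster of the missed vertex.
\end{proof}

For the rest of this subsection, let $L$ be a linkage with at most $h$ paths in $G$, and let $T$ be a set of vertices contained in \emph{every} linkage equivalent to $L$. For $A\subseteq V(G)$, let $\rho(A)$ be the maximum number of disjoint paths from $A$ to $T$. The function $\rho$ is monotone and subadditive, and it is at most one on singletons.

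We first show that a connected set that can be avoided is poorly connected to $T$. The idea is to take a shortcut through the set. This vacates a subpath of the linkage closer to $T$, which serves for the next shortcut. The extremal choice of the linkage in the proof is a standard device; see, for example,~\cite{AKKLST}.

\begin{lemma}\label{lem:avoid}
Let $m=2\lambda+1$ and $c=m(3(h+m))^m$. If a connected vertex set $F_0$ is disjoint from some linkage equivalent to $L$, then $\rho(F_0)<c$.
\end{lemma}
\begin{proof}
Suppose that $Q_1,\dots,Q_c$ are disjoint paths from $F_0$ to $T$. We may assume that each meets $F_0$ only in its first vertex. Let $Q$ be their union. We may also assume that $L$ avoids $F_0$ and has the fewest edges outside $Q$ among all equivalent linkages that avoid $F_0$.

\medskip\noindent\emph{Step 1: finding subpaths of $L$ that cross many $Q_j$.}
We construct disjoint subpaths $F_1,\dots,F_m$ of $L$. Write $L^{(i)}=L-(F_1\cup\dots\cup F_i)$. For $i=0,\dots,m$, we maintain a linkage $L_i$ equivalent to $L$ and a set $I_i$ of at least $m(3(h+m))^{m-i}$ indices such that:
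\begin{enumerate}
\item[(i)] $L_i$ avoids $F_i$ and contains $L^{(i)}$ as a subgraph;
\item[(ii)] every vertex of $L_i$ outside $L^{(i)}$ lies in $F_0\cup\dots\cup F_{i-1}$ or on a path $Q_j$ with $j\notin I_i$;
\item[(iii)] for $j\in I_i$, the path $Q_j$ meets each of $F_0,\dots,F_i$, and its last vertex in their union belongs to $F_i$.
\end{enumerate}
We start with $L_0=L$ and $I_0=\{1,\dots,c\}$.

Let $i<m$. For $j\in I_i$, follow $Q_j$ from its last vertex in $F_i$ until it first meets $L_i$. This happens because $Q_j$ ends in $T\subseteq V(L_i)$. Call this subpath $Q'_j$ and its last vertex $v_j$. By (i)--(iii), $v_j$ lies in $L^{(i)}$.

The graph $L^{(i)}$ has at most $h+i$ components, each a subpath of both $L$ and $L_i$. One of them contains at least $|I_i|/(h+m)\ge3$ of the vertices $v_j$. Let $v_x$ and $v_y$ be the two outermost of these vertices on that component. Let $F_{i+1}$ be the subpath strictly between them, and let $I_{i+1}=\{j\in I_i:v_j\in F_{i+1}\}$. Then
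\[
|I_{i+1}|\ge\frac{|I_i|}{h+m}-2\ge\frac{|I_i|}{3(h+m)}.
\]
The connected set $Q'_x\cup F_i\cup Q'_y$ meets $L_i$ only in $v_x$ and $v_y$. Obtain $L_{i+1}$ from $L_i$ by replacing the subpath from $v_x$ to $v_y$ with a path through this set. Then (i) holds for $i+1$, and so does (ii), since $x,y\notin I_{i+1}$. For $j\in I_{i+1}$, the vertex $v_j\in F_{i+1}$ comes after all vertices of $Q_j$ in $F_0\cup\dots\cup F_i$. This gives (iii).

At the end, each of $F_1,\dots,F_m$ meets every $Q_j$ with $j\in I_m$, and $|I_m|\ge m$.

\medskip\noindent\emph{Step 2: contradicting the choice of $L$.}
Let $G'=(L\cup Q)-F_0$. Mark every edge of $L\cap Q$. For every vertex of $G'$ outside $L$, also mark the edge of $Q$ that leaves it in the direction of $T$. Let the clusters be the components of the spanning subgraph of $G'$ formed by the marked edges. A cluster is either a single vertex of $L$ outside $Q$ or a subpath of some $Q_j$. In the second case, it consists of zero or more vertices outside $L$ followed by a nonempty subpath of $L$. Thus Observation~\ref{obs:cluster} applies to $G'$. Let $G^*$ be the contracted graph.

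Suppose that a linkage $L'$ in $G'$, equivalent to $L$, avoids a cluster. This cluster contains no end of $L$, so some edge of $L$ leaves it. That edge is unmarked and hence outside $Q$, and $L'$ does not use it. All edges of $L'$ outside $Q$ belong to $L$. So $L'$ has fewer edges outside $Q$ than $L$, contrary to the choice of $L$. We conclude that $\tw(G^*)<\lambda$.

For $1\le i\le m$ and $j\in I_m$, the images in $G^*$ of the sets $F_i\cup(Q_j-F_0)$ are connected and pairwise intersecting. By (T2), some collection of at most $\lambda$ clusters meets all these sets. A cluster meets at most one $Q_j$. It meets at most two of the paths $F_i$, since otherwise it would contain one of them entirely, whereas each $F_i$ meets several $Q_j$. As $m>2\lambda$, the collection misses some $F_i$ and some $Q_j$ with $j\in I_m$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sep}
For every $h$ there is $b$ such that the following holds. Let $L$ be a linkage with at most $h$ paths in a graph $G$, and let $T$ be a set of vertices contained in every linkage equivalent to $L$. Then $T$ has a balanced separator of size at most $b$ in $G$.
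\end{theorem}
\begin{proof}
Let $c$ be as in Lemma~\ref{lem:avoid}, let $t$ be given by (T3) for $d=4\lambda+3$, and put $b=ct$.

Adding one vertex to a set increases $\rho$ by at most one. We can therefore cut each path of $L$ greedily into consecutive subpaths, called \emph{intervals}, so that $\rho=c$ on every interval except possibly the last one of the path, where $\rho\le c$. By Lemma~\ref{lem:avoid}, $\rho<c$ on every component of $G-V(L)$. Let $G_1$ be obtained from $G$ by contracting every interval and every component of $G-V(L)$. The vertices of $G_1$ that come from components are pairwise nonadjacent.

We claim that $\tw(G_1)<t$. Otherwise $G_1$ has a subgraph $\Gamma$ with maximum degree at most three, no isolated vertices, and $\tw(\Gamma)\ge4\lambda+3$. Assign each component of $G-V(L)$ that is a vertex of $\Gamma$ to one of its neighbors in $\Gamma$, which is an interval. Delete the other components from $G$. Each interval, together with the components assigned to it, forms a cluster. Let $G_2$ be obtained by contracting these clusters.

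Every cluster accounts for at most four vertices of $\Gamma$. Replacing each cluster by these vertices turns a tree decomposition of $G_2$ into one of $\Gamma$. Hence $\tw(\Gamma)+1\le4(\tw(G_2)+1)$, and so $\tw(G_2)\ge\lambda$. By Observation~\ref{obs:cluster}, some linkage equivalent to $L$ avoids an interval. This interval contains no end of $L$, so $\rho=c$ on it. This contradicts Lemma~\ref{lem:avoid} and proves the claim.

Give each vertex of $G_1$ a weight equal to the number of vertices of $T$ that were contracted to it. By (T1), there is a union $A$ of at most $t$ intervals and components such that each component of $G-A$ contains at most $|T|/2$ vertices of $T$. By subadditivity, $\rho(A)\le ct=b$. By Menger's theorem, some set $S$ of at most $b$ vertices meets every path from $A$ to $T$. A component of $G-S$ that meets $T$ is disjoint from $A$, so it lies in a component of $G-A$. Thus $S$ is a balanced separator of $T$.
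\end{proof}

\subsection{Forbidden topological minors}

Fix a finite nonempty family $\cF$ of graphs, each with at least one vertex, and let
\[
h=\max_{H\in\cF}\bigl(|V(H)|+|E(H)|\bigr).
\]
Let $G$ be a graph with a set $R$ of vertices called \emph{roots}. A \emph{model} is a subgraph of $G$ that is a subdivision of some $H\in\cF$ and whose branch vertices, those corresponding to $V(H)$, are roots. We call $D\subseteq V$ free if $G[D]$ contains no model.

Deleting from a model $M$ all edges incident with its branch vertices gives a linkage $L(M)$. It has at most $h$ paths and the same vertex set as $M$. The deleted edges join ends of these paths, so adding them to any linkage equivalent to $L(M)$ gives a model again.

\begin{lemma}\label{lem:conditions}
These deletion instances satisfy {\rm(C1)--(C3)}.
\end{lemma}
\begin{proof}
\emph{(C1).} Try all $n^{O(h)}$ choices for the ends of the paths of $L(M)$, and apply the polynomial-time algorithm for a fixed number of disjoint paths~\cite{GM13}.

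\emph{(C2).} Let $A,S,B$ be as in (C2). A \emph{probe} is a graph $\Gamma$ whose vertices are taken from $S$ and from a fixed list of $h+s$ new vertices, together with a choice of which new vertices are roots. The number of probes is bounded in terms of $h$ and $s$. For $D\subseteq A$, let
\[
D\oplus\Gamma=G[D\cup(V(\Gamma)\cap S)]\cup\Gamma,
\]
and let $\tau(D)$ be the set of probes $\Gamma$ for which $D\oplus\Gamma$ contains a model. This set is computable in polynomial time by (C1).

Suppose that $\tau(D)=\tau(D')$, that $J\subseteq S\cup B$, and that $G[D\cup J]$ contains a model $M$. The graph $L(M)-S$ consists of at most $h+s$ paths, each contained in $A$ or in $B$. Obtain a probe $\Gamma$ from $M-A$ by contracting each of the paths contained in $B$ to a new vertex. Make a new vertex a root exactly when it comes from a branch vertex of $M$. The same contractions turn $M$ into a model in $D\oplus\Gamma$. Hence $\Gamma\in\tau(D)=\tau(D')$, and $D'\oplus\Gamma$ contains a model $M'$.

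A new vertex that is not a root has degree two in $D'\oplus\Gamma$ and is not a branch vertex of $M'$. If it belongs to $M'$, then $M'$ uses both of its edges, and we can expand it to the path it came from. A new root stands for a single root in $J$. Undoing the contractions therefore turns $M'$ into a model in $G[D'\cup J]$. Exchanging the roles of $D$ and $D'$ proves (C2).

\emph{(C3).} Let $M$ be a model in $G[D]$, and let $T$ be a set of vertices critical in $D$. Every model in $G[D]$ contains $T$. In particular, $T\setminus S$ is covered by the at most $h+|S|$ paths of $L(M)-S$, which gives (a). Moreover, every linkage in $G[D]$ equivalent to $L(M)$ contains $T$. So (b) follows from Theorem~\ref{thm:sep}.
\end{proof}

Theorem~\ref{thm:framework} and Lemma~\ref{lem:conditions} give our main result.

\begin{theorem}\label{thm:main}
Let $\cF$ be a fixed finite family of graphs. Given a graph $G$ and sets $U,R\subseteq V(G)$, one can enumerate in incremental polynomial time all minimal sets $Y\subseteq U$ such that $G-Y$ contains no subdivision of a graph of $\cF$ with all branch vertices in $R$.
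\end{theorem}

\subsection{Minor-closed and immersion-closed classes}

\begin{corollary}\label{cor:minor}
Let $\cG$ be a minor-closed class, or a class defined by finitely many forbidden topological minors. The minimal vertex deletion sets and the minimal edge deletion sets to $\cG$ can be enumerated in incremental polynomial time.
\end{corollary}
\begin{proof}
Suppose first that $\cG$ is defined by a finite family $\cF$ of forbidden topological minors. For vertex deletion, apply Theorem~\ref{thm:main} with $U=R=V(G)$. For edge deletion, subdivide every edge once, let $U$ be the set of subdivision vertices, and let $R$ be the set of original vertices.

A minor-closed class has finitely many forbidden minors~\cite{GM20}. Moreover, $G$ has an $H$-minor if and only if $G$ contains a subdivision of a graph that has an $H$-minor and at most $|V(H)|+4|E(H)|$ vertices. To see this standard fact, select one edge between branch sets for each edge of $H$. Shrink each branch set to a minimal nonempty tree containing its ends of the selected edges, and suppress the other degree-two vertices of these trees. So a minor-closed class is defined by finitely many forbidden topological minors.
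\end{proof}

For $\cF=\{K_5,K_{3,3}\}$, this lists the maximal induced planar subgraphs and the maximal planar subgraphs. Cao~\cite{Cao} proved that if all sufficiently large forbidden induced subgraphs of a hereditary class are biconnected, then incremental polynomial time carries over to the maximal \emph{connected} induced subgraphs in the class. Hence the maximal connected induced planar subgraphs can be listed in incremental polynomial time as well.

An \emph{immersion} of $H$ in $G$ maps the vertices of $H$ to distinct vertices of $G$ and the edges of $H$ to edge-disjoint paths joining the corresponding vertices.

\begin{corollary}\label{cor:imm}
For every immersion-closed class $\cG$, the minimal edge deletion sets to $\cG$ can be enumerated in incremental polynomial time.
\end{corollary}
\begin{proof}
By~\cite{GM23}, $\cG$ is defined by a finite family $\cF$ of forbidden immersions. Define $h$ from $\cF$ as above. Construct a graph $G'$ with $h$ copies $v_1,\dots,v_h$ of each vertex $v$ of $G$. For each edge $uv$ of $G$, add a vertex adjacent to all copies of $u$ and $v$. Let $U$ be the set of these edge vertices, and let $R=\{v_1:v\in V(G)\}$.

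Let $Y\subseteq E(G)$, viewed also as a subset of $U$. An immersion of $H\in\cF$ in $G-Y$ gives a model in $G'-Y$: its $i$th path uses the first copies at its ends and the $(i+1)$st copies at its inner vertices. Conversely, the paths of a model in $G'-Y$ project to edge-disjoint walks in $G-Y$, which contain an immersion. Theorem~\ref{thm:main} now applies.
\end{proof}

\section{Concluding remarks}

We have shown that minimal deletion sets can be enumerated in incremental polynomial time for every minor-closed class. Bounded treewidth of the remaining graph is not needed. It is enough that the critical vertices are easy to separate, because known solutions can be used to make vertices critical.

Two questions remain open. The first is whether polynomial delay is possible, even for maximal planar subgraphs. This cannot be taken for granted. The minimal hitting sets of rank-four hypergraphs can be listed in incremental polynomial time, but not with polynomial delay under the Strong Exponential Time Hypothesis~\cite{Mary}.

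The second is whether an approximation algorithm for the minimum deletion problem yields approximate enumeration in the sense of~\cite{KKW} for every minor-closed class. Each exchange in Lemma~\ref{lem:exchange} is justified by deleting a set $K$, and our argument does not bound the total weight of these sets over the whole decomposition.

\begin{thebibliography}{99}\small
\bibitem{ACPRT} T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and S.~Thomass\'e. Induced subgraphs of bounded treewidth and the container method. In \emph{Proc.\ SODA}, 2021.
\bibitem{AKKLST} I.~Adler, S.~G. Kolliopoulos, P.~K. Krause, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos. Irrelevant vertices for the planar Disjoint Paths Problem. \emph{J. Combin. Theory Ser. B}, 122, 2017.
\bibitem{BGH} E.~Boros, V.~Gurvich, and P.~L. Hammer. Dual subimplicants of positive Boolean functions. \emph{Optim. Methods Softw.}, 10, 1998.
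\bibitem{BT} V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: Grouping the minimal separators. \emph{SIAM J. Comput.}, 31, 2001.
\bibitem{Cao} Y.~Cao. Enumerating maximal induced subgraphs. arXiv:2004.09885, 2020.
\bibitem{CKS} S.~Cohen, B.~Kimelfeld, and Y.~Sagiv. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. \emph{J. Comput. Syst. Sci.}, 74, 2008.
\bibitem{CU} A.~Conte and T.~Uno. New polynomial delay bounds for maximal subgraph enumeration by proximity search. In \emph{Proc.\ STOC}, 2019.
\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{EG} T.~Eiter and G.~Gottlob. Identifying the minimal transversals of a hypergraph and related problems. \emph{SIAM J. Comput.}, 24, 1995.
\bibitem{JYP} D.~S. Johnson, M.~Yannakakis, and C.~H. Papadimitriou. On generating all maximal independent sets. \emph{Inform. Process. Lett.}, 27, 1988.
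\bibitem{KW} K.~Kawarabayashi and P.~Wollan. A shorter proof of the graph minor algorithm: The unique linkage theorem. In \emph{Proc.\ STOC}, pages 687--694, 2010.
\bibitem{KKW} Y.~Kobayashi, K.~Kurita, and K.~Wasa. Efficient constant-factor approximate enumeration of minimal subsets for monotone properties with weight constraints. arXiv:2009.08830, 2020.
\bibitem{KKW26} Y.~Kobayashi, K.~Kurita, and K.~Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.
\bibitem{LLR} E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. \emph{SIAM J. Comput.}, 9, 1980.
\bibitem{Liebers} A.~Liebers. Planarizing graphs: A survey and annotated bibliography. \emph{J. Graph Algorithms Appl.}, 5(1):1--74, 2001.
\bibitem{Mary} A.~Mary. Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem. arXiv:2610.28012, 2026.
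\bibitem{NKHM} Y.~Nakahata, J.~Kawahara, T.~Horiyama, and S.~Minato. Implicit enumeration of topological-minor-embeddings and its application to planar subgraph enumeration. arXiv:1911.07465, 2019.
\bibitem{GM5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41, 1986.
\bibitem{GM13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63, 1995.
\bibitem{GM20} N.~Robertson and P.~D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B}, 92, 2004.
\bibitem{GM21} N.~Robertson and P.~D. Seymour. Graph minors. XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B}, 99:583--616, 2009.
\bibitem{GM22} N.~Robertson and P.~D. Seymour. Graph minors. XXII. Irrelevant vertices in linkage problems. \emph{J. Combin. Theory Ser. B}, 102, 2012.
\bibitem{GM23} N.~Robertson and P.~D. Seymour. Graph minors. XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B}, 100, 2010.
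\bibitem{SS} B.~Schwikowski and E.~Speckenmeyer. On enumerating all minimal solutions of feedback problems. \emph{Discrete Appl. Math.}, 117, 2002.
\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.}, 6, 1977.
\end{thebibliography}

\end{document}
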